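\documentclass[aps,prl,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\def\be{\begin{equation}} \def\ee{\end{equation}}
\def\tr{\mathop{\rm tr}} \def\Tr{\mathop{\rm Tr}}
\def\cJ{{\cal J}} \def\la{\langle} \def\ra{\rangle}

\begin{document}
\title{Ground states of Cooper pairs with large spin}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We solve the Ginzburg--Landau problem for spin-$J$ pairs of spin-$F$
fermions exactly for $J=4$ with $F=5/2$ and $9/2$, and prove that at large
$J$ the ground state changes abruptly from time-reversal breaking to polar
at $J^2/F=2.4048\ldots$, the first zero of the Bessel function of order zero.
\end{abstract}
\maketitle

Atomic Fermi gases are not restricted to spin $1/2$. Quantum degeneracy has
been reached in $^{87}$Sr, with hyperfine spin $F=9/2$ \cite{desalvo}, and in
$^{173}$Yb, with $F=5/2$ \cite{taie}. In his account of these experiments, Wu
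\cite{wu} stressed that a large hyperfine spin need not behave classically,
and that an $s$-wave Cooper pair of such atoms can carry any even spin
$J\le 2F-1$. Here we determine which condensate such pairs form, beyond the
known case $J=2$.

Suppose that one channel $J$ is the most attractive. The pairing matrix is
then proportional to $Ue^{-i\pi F_y}$, where $U$ is a multipole operator of
rank $J$ on the $N=2F+1$ hyperfine levels. We regard $U$ as a vector $u$ in
the spin-$J$ space $V$, of dimension $n=2J+1$, with
$\|u\|^2=\tr U^\dagger U$ and $\tr=\Tr/N$. At weak coupling and just below
$T_c$, the free energy is
$-a(T_c-T)\tr UU^\dagger+b\tr(UU^\dagger)^2$ with $a,b>0$ \cite{hoyip}.
Optimizing the amplitude leaves the problem
\be
\beta_*(F,J)=\min_{\|u\|=1}\beta(u),\qquad \beta(u)=\tr(UU^\dagger)^2 .
\ee
By a ground state we always mean a minimizer of this problem. The
condensation energy and the specific-heat jump are $1/\beta_*$ times their
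BCS values, and $\beta-1$ is the relative variance of the squared
quasiparticle gaps. Time reversal $\Theta$ acts as $U\mapsto U^\dagger$. The
overlap $S=|\la u|\Theta u\ra|^2$ equals $1$ for a polar (real) state and $0$
when time reversal is maximally broken.

Ho and Yip \cite{hoyip} posed this problem and solved it for $J=2$, building
on Mermin's analysis of $d$-wave pairing \cite{mermin}. The ground state is
polar for $F\le5/2$ and magnetized for $F\ge7/2$ (see also \cite{twoint}).
They left $J>2$ open, and we know of no later solution. Venderbos
{\it et al.} \cite{venderbos} organized the quartic terms for general $J$ by
the multipole moments of the pair, an idea that we use below. For $F=\infty$
the matrix $U$ becomes a spherical harmonic, and the average value $2$ of
$\beta$ for random harmonics was computed by Sogge and Zelditch \cite{sz}.
Multipoles of rank $J\sim\sqrt F$ are known to remain noncommutative at large
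$F$ \cite{eck}.

Does the change found by Ho and Yip survive at large $J$, and where does it
occur? Let $\cJ_m$ be the Bessel functions, and let $j_0=2.4048\ldots$ and
$j_2=5.1356\ldots$ be the first positive zeros of $\cJ_0$ and $\cJ_2$.

\medskip
{\bf Theorem 1.} {\it Let $J\to\infty$ with $J^2/F\to\lambda\in(0,\infty)$.
Then $\beta_*\to B(\lambda)$, the minimum of the functional (\ref{E}) below.

(i) For $\lambda\le j_0$, $B=2$. If $\lambda<j_0$, every sequence of ground
states has $S\to0$.

(ii) For $j_0<\lambda\le j_2$, $B=2+\cJ_0(\lambda)$, and every sequence of
ground states has $S\to1$.

(iii) For every $\lambda>j_0$, $1<B<2$.}

\medskip
The transition is therefore of first order and lies at
$F\simeq J^2/2.4048$. For larger $F$, the best condensate gains only half of
the BCS condensation energy. For the two atoms named above we also solve the
first open channel, with no limit taken.

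\medskip
{\bf Theorem 2.} {\it Let $J=4$. For $F=5/2$, $\beta_*=51/49$, attained by a
tetrahedral state with $S=0$. For $F=9/2$, $\beta_*=51245/40898$, attained
only by the polar state $(|4\ra+|{-4}\ra)/\sqrt2$, up to rotation and phase.}

\medskip
Both proofs start from the multipole expansion. Let $\Pi_K$ project
$V\otimes V$ onto total spin $K$. By Racah's product formula \cite{vmk}, the
map $u\otimes u'\mapsto UU'$ acts on the range of $\Pi_K$ as $\sqrt{nw_K}$
times an isometry into the multipoles of rank $K$, where
\be
w_K=nN\begin{Bmatrix}J&J&K\\F&F&F\end{Bmatrix}^2,\quad
\sum_K(2K+1)w_K=n. \label{w}
\ee
The sum rule is the orthogonality relation of the $6j$ symbols. Hence
\be
\beta(u)=\sum_{K=0}^{2J}w_Kq_K,\qquad
q_K=n\|\Pi_K(u\otimes\Theta u)\|^2. \label{beta}
\ee
Equivalently, $q_K/n$ is the squared Hilbert--Schmidt norm of the rank-$K$
part of $|u\ra\la u|$. Every term in (\ref{beta}) is nonnegative.

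To prove Theorem 1 we first find the weights in the scaling limit. Write
$K=2J\sin(\gamma/2)$, and let $P_K$ be the Legendre polynomials. We claim that
\begin{gather}
w_K\to\kappa_K:=P_K(0)^2\quad\text{for fixed }K, \label{low}\\
nw_K=\frac{2}{\pi\sin\gamma}\big[1+(-1)^K\cos(\lambda\sin\gamma)\big]+o(1),
\label{bulk}
\end{gather}
the latter uniformly for $\gamma$ in compact subsets of $(0,\pi)$.

Let $f_K$ be the $6j$ symbol in (\ref{w}) divided by its value at $K=0$, so
that $w_K=f_K^2$. The Schulten--Gordon recursion \cite{sg} specializes to
\[
(K+1)e_{K+1}f_{K+1}+(2K+1)d_Kf_K+Ke_Kf_{K-1}=0,
\]
with $e_K^2=(n^2-K^2)(N^2-K^2)$ and $d_K=2J(J+1)-K(K+1)$. For $K=0$ this is
the closed form of $f_1$. The function
$\tau(x)=\Gamma(\frac{x+1}2)/\Gamma(\frac x2+1)$ obeys
$\tau(x)\tau(x+1)=2/(x+1)$ and $\tau(x)\sim\sqrt{2/x}$. Put
\[
W_K=\frac{nN}{4\pi}\,\tau(K)^2\prod_{p=n,N}\tau(p+K)\,\tau(p-K-1).
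\]
Then $W_0=1$ and $(K+1)e_{K+1}\sqrt{W_KW_{K+1}}=2nN/\pi$. The substitution
$f_K=\sqrt{W_K}\,x_K$ gives exactly
\[
x_{K+1}+x_{K-1}=-\epsilon_Kx_K,\qquad
\epsilon_K=\frac{\pi(2K+1)W_Kd_K}{2nN},
\]
with $x_{-1}=0$ and $x_0=1$.

Fix $\eta>0$ and consider $\gamma\le\pi-\eta$. There $(2K+1)W_K$ is bounded,
so $\epsilon_K=O(1/J)$. For fixed $K$ it follows that
$x_K\to\cos(K\pi/2)$ and $W_K\to\tau(K)^2/\pi$, which is (\ref{low}). If also
$\gamma\ge\eta$, then uniformly
\be
nW_K=\frac{4}{\pi\sin\gamma}+o(1),\quad
J\epsilon_K=\frac{\lambda\cos\gamma}{\cos(\gamma/2)}+o(1). \label{eps}
\ee
Since $dK=J\cos(\gamma/2)\,d\gamma$, we have
$\sum_{k<K}\epsilon_k=\lambda\sin\gamma+o(1)$. The variable
$z_K=i^{-K}(x_K+ix_{K-1})$ satisfies $z_0=1$ and
\[
z_{K+1}=z_K+\tfrac i2\epsilon_K\big[z_K+(-1)^K\bar z_K\big].
\]
Thus $z_K=O(1)$ and $z_{K+1}-z_K=O(1/J)$. The sum
$\sum_{k<K}(-1)^k\epsilon_k\bar z_k$ is uniformly $o(1)$. Indeed, for any
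$\delta>0$ the terms with $k\le\delta J$ contribute $O(\delta)$, and by
(\ref{eps}) the others cancel in consecutive pairs up to $o(1/J)$.
Gronwall's inequality now gives $z_K=e^{i\lambda(\sin\gamma)/2}+o(1)$.
Inserting $x_K={\rm Re}(i^Kz_K)$ into $w_K=W_Kx_K^2$ proves (\ref{bulk}).

Next we describe the pair by two functions on the sphere. Let $|\nu\ra$ be
the spin-$J$ coherent states and $d\nu$ the normalized area, and set
$T(f)=\int f(\nu)|\nu\ra\la\nu|\,d\nu$, so that $nT(1)=1$. We use two
standard facts \cite{berezin,lieb}. First, the map
$A\mapsto\la\nu|A|\nu\ra$ sends rank $K$ to spherical harmonics of degree $K$
and multiplies the squared norm by $n^{-1}\prod_{k=1}^K\frac{n-k}{n+k}$.
Second, a fixed polynomial in the components of $\hat{\bf J}/J$ differs in
norm by $O(1/J)$ from $nT(f)$, where $f$ is the same polynomial in $\nu$.
For a unit vector $u$ define
\[
\rho(\nu)=n|\la\nu|u\ra|^2,\qquad g(\nu)=n\la u|\nu\ra\la\nu|\Theta u\ra,
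\]
and $\sigma(\nu)=[\rho(\nu)+\rho(-\nu)]/2$. Because $\Theta$ maps $|\nu\ra$
to $|{-\nu}\ra$ up to a phase and $\Theta^2=1$, the function $g$ is even and
$|g|\le\sigma$. Moreover $\int\sigma=1$ and $S=|\int g|^2$. For fixed $K$, the
first fact gives $q_K=\|\rho_K\|^2+o(1)$, where the subscript denotes the
harmonic component of degree $K$.

The operator $Y=\hat{\bf J}_1\cdot\hat{\bf J}_2/J^2$ equals
$Y_K=-\cos\gamma+O(1/J)$ on the range of $\Pi_K$. Exchanging the two factors
of $V\otimes V$ acts there as $(-1)^K$. Let primes indicate the argument
$\nu'$. For continuous even $\phi$, uniformly in $u$,
\begin{align*}
\tfrac1n\sum_K\phi(Y_K)q_K&=\iint\phi(\nu\cdot\nu')\,\sigma\sigma'+o(1),\\
\tfrac1n\sum_K(-1)^K\phi(Y_K)q_K&=\iint\phi(\nu\cdot\nu')\,g\bar g'+o(1).
\end{align*}
The left sides are the matrix elements of $\phi(Y)$ between
$u\otimes\Theta u$ and, respectively, $u\otimes\Theta u$ and
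$\Theta u\otimes u$. The formulas thus follow from the second fact for
polynomial $\phi$, and by uniform approximation in general.

Now let $t=\nu\cdot\nu'$ and
\[
k(t)=\frac{2}{\pi\sqrt{1-t^2}},\qquad c(t)=\cos\big(\lambda\sqrt{1-t^2}\big).
\]
Take an integer $L$ and a continuous even cutoff $0\le\chi\le1$ with compact
support in $(-1,1)$, and write $\chi_K=\chi(Y_K)$. For large $J$, $\chi_K=0$
when $K\le L$. Equations (\ref{low}) and (\ref{bulk}) give, uniformly in $u$,
\begin{multline}
M(u):=\sum_{K\le L}w_Kq_K+\sum_K\chi_Kw_Kq_K\\
=\sum_{K\le L}\kappa_K\|\sigma_K\|^2
+\iint\chi k\,[\sigma\sigma'+c\,g\bar g']+o(1). \label{M}
\end{multline}
The explicit terms on the right are continuous under weak convergence of
$\sigma$ and $g$ as measures. The last integrand has nonnegative real part.

This suggests the limiting problem. For a measure $\mu$ put
$I(\mu)=\iint k\,d\mu\,d\bar\mu'$. Call $(\sigma,g)$ admissible if $\sigma$ is
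an even probability measure with $I(\sigma)<\infty$, and $g$ is an even
complex measure with $|g|\le\sigma$. Define $B(\lambda)$ as the infimum over
admissible pairs of
\be
E(\sigma,g)=\iint k\,\big[2\,d\sigma\,d\sigma'+c\,dg\,d\bar g'\big]. \label{E}
\ee

The kernel $k$ has eigenvalues
$\frac1\pi\int_0^\pi P_K(\cos\gamma)\,d\gamma=\kappa_K$. It is a series in
$t^2$ with positive coefficients, and every power of $t$ has nonnegative
Legendre coefficients. Monotone convergence therefore gives
\be
I(\sigma)=\sum_K\kappa_K\|\sigma_K\|^2\ge1 \label{I}
\ee
for every even probability measure, with equality only for the uniform one.
For admissible pairs, dominated convergence gives the same expansion for
$I(g)$, and $0\le I(g)\le I(\sigma)$.

Pairs with polynomial densities suffice for the infimum. Convolution with
$(2m+1)t^{2m}$ turns an admissible pair into an admissible polynomial pair.
It multiplies each even harmonic by a factor in $[0,1]$ that tends to $1$ as
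$m\to\infty$. Hence $I(\sigma)$ and $I(g)$ converge, and so does $E$, since
$k(c-1)$ is continuous.

For the upper bound on $\beta_*$, fix an admissible polynomial pair of degree
at most $L$, and let $A=\max\sigma$. Since $|g|\le\sigma$, there is a circular
complex Gaussian vector $(y,y')\in V\oplus V$ with
\[
{\mathbb E}|y\ra\la y|={\mathbb E}|y'\ra\la y'|=\tfrac12T(\sigma),\quad
{\mathbb E}|y'\ra\la y|=\tfrac12T(g).
\]
For $u=y+\Theta y'$ one finds ${\mathbb E}|u\ra\la u|=T(\sigma)$ and
${\mathbb E}|\Theta u\ra\la u|=T(g)$. Both operators have norm at most $A/n$,
so quadratic forms in $u$ with bounded operator norm have variance $O(1/n)$.
Thus, in probability, $\|u\|\to1$ and the two densities built from $u$
converge weakly to $(\sigma,g)$. By (\ref{M}) and (\ref{I}), $M(u)$ converges
in probability to a number not exceeding $E(\sigma,g)$.

It remains to bound $\beta-M=\sum_{K>L}(1-\chi_K)w_Kq_K$, where all quartic
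forms are extended homogeneously. Wick's theorem gives three terms for
${\mathbb E}q_K/n$. The first is the squared norm of the rank-$K$ part of
$T(\sigma)$, which vanishes for $K>L$. The others are
$\Tr\Pi_K[T(\sigma)\otimes T(\sigma)]$ and
$(-1)^K\Tr\Pi_K[T(g)\otimes T(g)^\dagger]$. Therefore
${\mathbb E}q_K\le2A^2(2K+1)/n$ for $K>L$. By (\ref{bulk}),
\[
\frac1n\sum_K\chi_K(2K+1)w_K\to
\frac1\pi\int_0^\pi\chi(\cos\gamma)\,d\gamma=:1-\delta .
\]
The sum rule in (\ref{w}) then yields
${\mathbb E}(\beta-M)\le2A^2\delta+o(1)$. Markov's inequality supplies a
realization with $\beta(u/\|u\|)\le E(\sigma,g)+4A^2\delta+o(1)$. As $\delta$
can be made arbitrarily small, $\limsup\beta_*\le B$.

For the lower bound, take ground states and pass to any subsequence along
which their densities converge weakly, to $(\sigma,g)$ say. The inequality
$|g|\le\sigma$ survives the limit. Since $\beta\ge M$, the limit of the right
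side of (\ref{M}) is at most $\liminf\beta_*\le B$. Letting $L\to\infty$ shows
that $I(\sigma)<\infty$, so the pair is admissible. Letting $\chi\uparrow1$
then gives $E(\sigma,g)\le\liminf\beta_*$. We conclude that $\beta_*\to B$,
and that every weak limit of ground states minimizes $E$.

The limiting problem can now be solved. For a polynomial pair, the second
term of (\ref{E}) is $\sum_{K\,\rm even}h_K\|g_K\|^2$, with
\[
h_K=\frac1\pi\int_0^\pi\cos(\lambda\sin\gamma)P_K(\cos\gamma)\,d\gamma .
\]
Let $a_j=4^{-j}\binom{2j}{j}$, so that $\kappa_{2l}=a_l^2$. The cosine series
of $P_{2l}(\cos\gamma)$ gives
\be
h_{2l}=\kappa_{2l}\cJ_0(\lambda)
+2\sum_{m=1}^l a_{l-m}a_{l+m}\cJ_{2m}(\lambda). \label{h}
\ee
The first positive zero of $\cJ_m$ increases with $m$. For $\lambda\le j_2$
the sum in (\ref{h}) is therefore nonnegative, and
\be
E(\sigma,g)\ge2I(\sigma)+\cJ_0(\lambda)I(g). \label{key}
\ee
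By the smoothing argument above, (\ref{key}) holds for all admissible pairs.

If $\lambda\le j_0$, then $\cJ_0\ge0$ and $E\ge2$, with equality at
$\sigma=1$, $g=0$. For $\lambda<j_0$, equality forces $I(g)=0$, so $S\to0$.
If $j_0<\lambda\le j_2$, then $\cJ_0<0$ and
$E\ge(2+\cJ_0)I(\sigma)\ge2+\cJ_0$, with equality at $\sigma=g=1$.
Conversely, equality forces $\sigma=1$ and $I(g)=I(\sigma)$. Since $k>0$ and
$|g|\le1$, $g$ must be a constant of modulus one, so $S\to1$. This proves (i)
and (ii).

For $B<2$ in (iii), it remains to treat $\lambda>j_2$. With
$s=\cJ_1(\lambda)/\lambda$, Eq.~(\ref{h}) and the Bessel recursion give
$h_0=\cJ_0$, $4h_2=6s-2\cJ_0$ and
\[
64h_4=(24-840/\lambda^2)\cJ_0+(1680/\lambda^2-240)s .
\]
Suppose $h_0,h_2\ge0$. Then $0\le\cJ_0\le3s$, and $s>0$ because $\cJ_0$ and
$\cJ_1$ have no common zero. The expression for $h_4$ is linear in $\cJ_0$
and, as $\lambda^2>7$, negative at both ends of this interval. Hence $h_K<0$
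for some $K\in\{0,2,4\}$. The pair $\sigma=1$, $g=P_K(\nu_z)$ then has
$E=2+h_K/(2K+1)<2$. Finally, a minimizer obeys
$E\ge I(\sigma)+\iint k(1-|c|)\,d\sigma\,d\sigma'$. The first term exceeds
$1$ unless $\sigma$ is uniform, in which case the second is positive. So
$B>1$, and Theorem 1 is proved.

\begin{table*}
\caption{Invariants of the states $|m\ra$ for $J=4$. The $N-m$ squared
entries $\xi_i$ of $U$ form a symmetric list. Its first half, including the
middle entry if there is one, is shown up to a common factor.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{cccccclclc}
$m$&$R_1$&$R_2$&$R_3$&$R_5$&$S$&$\xi_i$ ($F=\frac52$)&$\beta$&
$\xi_i$ ($F=\frac92$)&$143^2\beta$\\ \hline
0&0&400/784&0&0&1&1, 9, 4&3/2&324, 484, 289, 9, 324&52781/2\\
1&1/16&289/784&81/196&81/16&0&2, 5, 0&87/49&72, 2, 42, 27, 0&38405\\
2&1/4&64/784&169/196&1&0&9, 5&159/98&162, 42, 7, 75&84205/2\\
3&9/16&49/784&1/4&121/16&0&1, 0&3&54, 64, 25, 0&38185\\
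4&1&1&1&1&0&1&3&18, 50, 75&42245
\end{tabular}
\end{ruledtabular}
\end{table*}

Theorem 2 rests on two exact identities. For $J=4$, the invariants
$\la u\otimes u|X|u\otimes u\ra$, with $X$ commuting with rotations, form a
five-dimensional space, because the symmetric square of $V$ consists of the
spins $0,2,4,6,8$. The functions $\beta$, $S$ and
$R_K(u)=q_K(u)/q_K(|4\ra)$ all belong to this space, and $R_0=1$. On the basis
state $|m\ra$, $R_K$ is the square of the discrete Chebyshev polynomial of
degree $K$ on $\{-4,\dots,4\}$, normalized at $m=4$. It has degree exactly $K$
in $m^2$, so $R_0,\dots,R_4$ are linearly independent on $m=0,\dots,4$. An
invariant is therefore fixed by its values on these five states.

For $u=|m\ra$, the matrix $U$ has a single nonzero diagonal. Its squared
entries $\xi_i$ are proportional to squared Clebsch--Gordan coefficients, and
$\beta=N\sum\xi_i^2/(\sum\xi_i)^2$. Table \ref{tab} lists all the values.
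Substituting them verifies that, for every unit vector $u$,
\be
\beta=\frac{51}{49}+\frac{90}{49}R_1+\frac6{49}R_5+\frac{45}{98}S \label{yb}
\ee
when $F=5/2$, and
\begin{multline}
143^2\beta=36087+\tfrac{4232}5R_1+\tfrac{34398}5R_3\\
-1568R_2-\tfrac{17793}2S \label{sr}
\end{multline}
when $F=9/2$.

Equation (\ref{yb}) gives $\beta\ge51/49$. Under the twelve rotations of a
tetrahedron, spin $4$ contains a vector $u$ that transforms with a nonreal
character. The operator $|u\ra\la u|$ is invariant, whereas spins $1$ and $5$
contain no invariant vector, so $R_1=R_5=0$. The vector $\Theta u$ carries the
conjugate character, so $S=0$. This state attains the bound.

For (\ref{sr}) we need $R_2\le1$. Choose axes that diagonalize the
symmetrized tensor $\la\hat J_a\hat J_b\ra$, and let $M_z$ be the largest of
its eigenvalues $M_a$. They lie in $[0,16]$ and sum to $20$. The quantity
$R_2$ is an increasing affine function of $Q=\sum M_a^2$, equal to $1$ at
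$Q=264$. If $M_z\le15$, then $Q\le15^2+5^2<264$.

Otherwise write $M_z=16-D$ with $0\le D<1$. The part of $u$ orthogonal to
$|{\pm4}\ra$ has squared norm at most $D/7$. The operator
$\hat J_x^2-\hat J_y^2$ has norm at most $16$. It maps the span of
$|{\pm4}\ra$ into its orthogonal complement, multiplying lengths by
$\sqrt{28}$. Hence $|M_x-M_y|\le4\sqrt D+16D/7\le\frac{44}7\sqrt D$, and
\[
Q=264-28D+\tfrac32D^2+\tfrac12(M_x-M_y)^2\le264-6D .
\]
So $R_2\le1$, with equality exactly on the span of $|{\pm4}\ra$ along some
axis. Now (\ref{sr}) gives
$143^2\beta\ge36087-1568-17793/2=51245/2$. Equality requires $R_2=S=1$, which
singles out $(|4\ra+|{-4}\ra)/\sqrt2$ up to rotation and phase. This state is
invariant under time reversal up to a phase, so $R_1=R_3=0$ and it attains
the bound. Theorem 2 is proved.

These results make precise one sense in which large-spin fermions resist the
classical limit: the quantum nature of the atomic spin decides the symmetry
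of the condensate until $F$ is of order $J^2$. They concern the weak-coupling
Ginzburg--Landau functional, and they leave open a closed form of $B$ beyond
$j_2$, as well as the regime $J^2/F\to\infty$. An experimental test requires
tuning the interaction away from the $SU(N)$ point, so that a single channel
dominates. In the $J=4$ channel, $^{173}$Yb should then break time reversal
and show $49/51$ of the BCS specific-heat jump, whereas $^{87}$Sr should
remain polar and show about $80\%$ of it.

\end{document}
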